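\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\bX}{\overline{X}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\DHm}{DH}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{leftmargin=*}
\numberwithin{equation}{section}

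\begin{document}
\title[Weighted cscK metrics on semiprojective manifolds]{A Yau--Tian--Donaldson theorem for weighted cscK metrics on semiprojective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weighted constant scalar curvature equation on an arbitrary smooth variety which is projective over an affine cone. The weights decay exponentially on the unbounded moment polyhedron, and include those of shrinking K\"ahler--Ricci solitons. We prove that the weighted Mabuchi energy has a minimizer among K\"ahler metrics with proper moment map if and only if the variety is uniformly weighted K-stable. The minimizer is a weighted cscK metric and is unique up to the torus action. Every solution which grows like an asymptotically conical or cylindrical metric is such a minimizer. No toric symmetry and no model at infinity are assumed.
\end{abstract}

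\maketitle

\section{Introduction}

Let a torus $\T$ act on a K\"ahler manifold $(X,\omega)$ with moment map $\mu$, and let $v>0$ and $w$ be functions on the image of $\mu$. Lahdili \cite{Lah1} introduced a weighted scalar curvature $S_v(\omega)$ and the equation
\begin{equation}\label{csck}
S_v(\omega)=w(\mu).
\end{equation}
Its solutions are the \emph{$(v,w)$-cscK metrics}. For suitable weights they are cscK metrics, extremal metrics, K\"ahler--Ricci solitons, or Inoue's $\mu$-cscK metrics \cite{Ino}.

When $X$ is compact and $v$ is log-concave, the existence problem has been solved. Di Nezza--Jubert--Lahdili \cite{DJL} and Han--Liu \cite{HL} extended the work of Chen--Cheng \cite{CC} to show that coercivity of the Mabuchi energy produces a solution. Boucksom--Jonsson \cite{BJ}, building on work of Li \cite{Li}, showed that existence is equivalent to K-stability with respect to a completion of the space of test configurations.

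The non-compact theory was begun by Cifarelli \cite{Cif} for toric manifolds and exponentially decaying weights. He proved that a solution with controlled growth forces the moment polyhedron to be K-stable, obtained a uniqueness theorem, and proved the converse implication for the fiber $\C$. More is known for shrinking solitons. Sun--Zhang \cite{SZ} showed that they live on Fano fibrations. They are unique and K-polystable by Cifarelli--Esparza \cite{CE} in the conical case and by Esparza--Zhang \cite{EZ} in general. Wang--Zhu \cite{WZ} construct them on certain toric manifolds and group compactifications by compact exhaustion, and report an overlapping result of Collins--Huang--Tong--Xu. These arguments rely either on convex functions on $\R^n$ or on the second order nature of the soliton equation. Neither is available for \eqref{csck} on a general manifold.

\subsection{Results}

We consider polarized \emph{semiprojective} manifolds $(X,L)$ with a maximal torus $\T$, as defined in Section \ref{s-semi}. Examples are resolutions of affine cones, total spaces of negative vector bundles, smooth Fano fibrations, and the toric manifolds of \cite{Cif}. The moment polyhedron $P\subset\ft^*$ is unbounded and carries a proper linear function $\ell\ge1$. Throughout, the weights are smooth on $P$ and satisfy
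\begin{equation}\label{weights}
v=e^{-V},\quad V\text{ convex},\quad |\nabla V|\le C,\quad V\ge c\ell-C,\qquad -C\ell\le w\le C-c\ell .
\end{equation}
Our $w$ is $w/2v$ in the notation of \cite{Cif}. The basic example is $V=\langle\xi,x\rangle$ and $w=c_0-c_1V$, with $\xi$ a Reeb vector and $c_1>0$. It covers shrinking solitons and $\mu$-cscK metrics. Condition \eqref{weights} is also preserved by the passage to the fiber of a semisimple principal fibration. The non-existence examples of \cite{Cif} show that the sign of $w$ at infinity matters.

As in \cite{Cif}, we call a $\T$-invariant K\"ahler metric in $c_1(L)$ \emph{AK} if $\ell(\mu)$ is proper. The weighted Mabuchi energy $\M$ is defined on AK metrics of \emph{finite energy} (Definition \ref{d-finite}). \emph{Uniform K-stability} (Definition \ref{d-stable}) is the non-Archimedean inequality of \cite{BJ}, imposed with a single constant on a sequence of projective polarizations exhausting $P$.

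\begin{theorem}\label{main}
Let $(X,L)$ be a polarized semiprojective manifold and let $(v,w)$ satisfy \eqref{weights}. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is a $(v,w)$-cscK AK metric of finite energy which minimizes $\M$ among all AK metrics of finite energy;
\item $(X,L)$ is uniformly $(v,w)$ K-stable.
\end{enumerate}
The minimizer is unique up to the action of $\T_\C$. Up to this action, it is the $C^\infty_\loc$ limit of weighted cscK metrics on a projective compactification of $X$.
\end{theorem}

On a compact manifold every solution minimizes $\M$. Here the same is true under a mild growth condition.

\begin{theorem}\label{growth}
Let $\omega$ be a $(v,w)$-cscK AK metric of finite energy such that $f=\ell(\mu)$ satisfies
\begin{equation}\label{lin}
|\nabla f|^2+|\Delta_vf|\le Cf .
\end{equation}
Then $\omega$ minimizes $\M$. Consequently $(X,L)$ is uniformly $(v,w)$ K-stable, and any two such metrics differ by an element of $\T_\C$.
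\end{theorem}

On a K\"ahler cone, or its product with a compact manifold, $f$ is comparable to the square of the radius and \eqref{lin} holds. Thus Theorem \ref{growth} extends the stability and uniqueness statements of \cite{Cif} beyond the toric case. The two metrics need not be uniformly equivalent.

\begin{corollary}\label{open}
Suppose that \textup{(i)} holds for $(v,w)$. There is $\varepsilon>0$ such that, for each smooth $w'$ with $|w'-w|\le\varepsilon\ell$, there is an affine function $a$ for which \textup{(i)} holds for $(v,w'+a)$.
\end{corollary}

So a single solution as in Theorem \ref{growth}, such as a conical shrinker on a line bundle over a non-toric K\"ahler--Einstein base, yields solutions for an infinite-dimensional family of weights.

We do not prove that the minimizer is complete or that it satisfies \eqref{lin}. Completeness is not part of the AK condition, and we leave it open.

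The proof has three parts. In Section \ref{s-stab} we localize the Mabuchi energy on $P$ and show that the part of $P$ near infinity is automatically stable. The key estimate is Lemma \ref{l-energy}(2), which replaces the boundary integrals of toric geometry. In Section \ref{s-exist} we prove Chen--Cheng estimates which are uniform as the K\"ahler class tends to infinity. In Section \ref{s-unique} we show by penalization that weak minimizers are smooth. This follows the plan of Berman--Darvas--Lu \cite{BDL}, but needs no linear theory on $X$.

\section{Background}

\subsection{Semiprojective manifolds}\label{s-semi}

Let $X$ be a smooth non-compact variety of dimension $n$ which is projective over $\operatorname{Spec}\mathcal O(X)$, and let $L$ be ample. Let $\T$ be a compact torus such that $\T_\C$ acts effectively and algebraically on $X$, with a lift to $L$. We call $(X,L)$ \emph{semiprojective} if some cocharacter $\eta$ grades $\mathcal O(X)$ in nonnegative degrees, with only constants in degree zero. We always take $\T$ maximal among compact tori of biholomorphisms which lift to $L$.

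For $\xi\in\ft$, let $e^{s\xi}$ be the corresponding real one-parameter subgroup of $\T_\C$ and $Z_\xi$ its generator. We normalize so that $Z_\xi|z|^2=\langle\xi,\alpha\rangle|z|^2$ when $z$ has weight $\alpha$.

Choose $\T$-eigenfunctions $z_j$ generating $\mathcal O(X)$, of degrees $d_j>0$ dividing an integer $m$. Set
\[
\rho=\frac1m\log\Big(1+\sum_j|z_j|^{2m/d_j}\Big),\qquad\text{so that}\quad Z_\eta\rho=1-e^{-m\rho}.
\]
By equivariant resolution, there is a smooth projective compactification $\bX$ on which the proper map $(z_j^{m/d_j})$ extends to a morphism to projective space, and on which $L$ extends to a linearized ample $\mathbb Q$-line bundle $\overline L$. Let $mD$ be the pullback of the hyperplane at infinity. Its support is $\bX\setminus X$, and $\ddb\rho$ extends to a smooth semipositive form in $c_1(D)$. Put
\[
L_R=\overline L+RD,\qquad R=1,2,\dots
\]

The moment polytopes $P_R$ of $L_R$ increase to the moment polyhedron $P$ of $(X,L)$, on which $\ell=\langle\eta,\cdot\rangle$ is proper. After translating $P$ we assume $\ell\ge1$. We choose a norm on $\ft^*$ for which $\ell$ is $1$-Lipschitz. Sections over $\bX$ restrict to sections over $X$, so the Duistermaat--Heckman measures $\DHm_R$ are all bounded by $C\ell^n\,dx$.

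\subsection{K\"ahler metrics and the $v$-scalar curvature}

Fix an invariant K\"ahler form $\omega_*\in c_1(\overline L)$ with moment map $\mu_*$, and set
\[
\nu=\omega_*^n,\qquad \chi=\Ric(\omega_*),\qquad b=5+\sup|\ell(\mu_*)| .
\]
All potentials are $\T$-invariant functions $u$ on $X$. We write
\[
\omega_u=\omega_*+\ddb u,\qquad \langle\mu_u,\xi\rangle=\langle\mu_*,\xi\rangle+Z_\xi u,\qquad \ell_u=\ell(\mu_u).
\]
Let $\cH_R$ consist of those $u$ for which $u-R\rho$ is a smooth K\"ahler potential for $L_R$ on $\bX$, and let $\cE_R$ be its finite energy completion. Let $\cH_\infty$ consist of the smooth $u$ with $\omega_u>0$ and $\ell_u$ proper. These are the potentials of AK metrics.

For an affine function $a=a_0+\langle\xi,\cdot\rangle$, let $u^a$ be the potential obtained by pulling back the metric on $L$ by $e^\xi$ and adding $a_0$. At each point $u^a$ is convex in $a$, with derivative $a(\mu_u)$ at $0$. In particular $\ell_u$ increases along the orbits of $e^{s\eta}$. Evaluating at fixed points shows that, for $u\in\cH_R$, we have $\ell_u\le R+b-5$ everywhere and $\ell_u\ge R-b+5$ on $D$. Also $\ell_u\le b-5$ at the backward limit of each orbit in $X$.

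Our reference potentials are $\rho_\infty=\rho^2/2$ and $\rho_R=\beta_R(\rho)\in\cH_R$. Here $\beta_R(0)=0$ and $\beta_R'(t)=R+\beta(t-R)$, where $\beta$ is smooth and concave, equal to $t$ for $t\le-1$ and to $0$ for $t\ge1$. Then $\rho_R$ increases with $R$, equals $\rho_\infty$ on $\{\rho\le R-1\}$, and satisfies $R\rho-R^2\le\rho_R\le R\rho$.

Laplacians and traces are complex ones, taken with respect to $\omega_u$. For a function $g$ on $P$ put $\MA_g(u)=g(\mu_u)\omega_u^n$. For a closed invariant $(1,1)$-form $\alpha$ with moment map $\mu_\alpha$, put
\[
\tr_v\alpha=\tr\alpha-\nabla V\cdot\mu_\alpha,\qquad \Delta_vf=\tr_v\ddb f=\Delta f-\nabla V\cdot Zf .
\]
The operator $\Delta_v$ is symmetric with respect to $\MA_v(u)$. Defining $F$ by $\MA_v(u)=e^F\nu$, we have
\begin{equation}\label{Sv}
S_v(\omega_u)=\tr_v\chi-\Delta_vF .
\end{equation}
The energies $E_g$ and $E_g^\alpha$ on $\cH_R$ vanish at $\rho_R$ and have variations
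\[
\int\dot u\,\MA_g(u),\qquad \int\dot u\,\big(g\tr\alpha+\nabla g\cdot\mu_\alpha\big)\,\omega_u^n .
\]
If $g$ is supported in $\{\ell\le R-b\}$, the integrands have compact support in $X$ and $\rho_R$ may be replaced by $\rho_\infty$. Stokes' theorem then allows us to compute these energies along the segment joining any two potentials, even if they lie in different spaces $\cH_R$. In particular, for compactly supported $g$ they are defined on $\cH_\infty$.

\subsection{The compact theory}\label{s-compact}

We use the following facts on $(\bX,L_R)$. Geodesics are always plurisubharmonic geodesics.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The energies $E_g,E_g^\alpha$ extend continuously to $\cE_R$. The energy $E_g$ is affine along geodesics, and is concave along segments if $g\ge0$ \cite{AJL,BJ}.

\item\label{F2} Let $u\wedge u'$ be the largest potential below $u$ and $u'$. For $g\ge0$,
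\[
d_g(u,u')=E_g(u)+E_g(u')-2E_g(u\wedge u')
\]
is a pseudodistance, invariant under $u\mapsto u^a$, for which geodesics have constant speed. If $u,u'$ are smooth and $\psi_t$ joins them, then $d_g(u,u')=\int|\dot\psi_0|\MA_g(u)$.

For $g=1$ this is due to Darvas \cite{Dar}. If $g$ is a product of positive affine functions with integral slopes, it is the case $g=1$ on a semisimple fibration over a product of projective spaces \cite{AJL}. The general case follows by linearity in $g$ and Bernstein approximation.

\item\label{F3} For smooth weights with $v>0$, the Mabuchi energy extends to a lower semicontinuous, geodesically convex function on $\cE_R$. Its sublevel sets meet closed balls in compact sets, and each element of $\cE_R$ is a limit of smooth potentials with converging energy. Between smooth potentials, the increment of the energy is at least its variation in the direction $\dot\psi_0$. Along a smooth geodesic its second derivative is $\int|\nabla^{0,1}\nabla^{1,0}\dot\psi|^2\MA_v(\psi)$ \cite{Lah1,Lah2,AJL,BJ}.

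\item\label{F4} If $v$ is log-concave and the Mabuchi energy is $\T_\C$-invariant and coercive modulo $\T_\C$, it has a smooth minimizer. Moreover, if $\int(S_v-w)\MA_v=0$, the twisted equation
\[
S_v(\omega_u)-w(\mu_u)=s\,\Delta_v(\rho_R-u)
\]
is solvable for all large $s$ \cite{DJL}.

\item\label{F5} Geodesic rays from $\rho_R$ along which the Mabuchi energy has finite slope are the maximal rays of non-Archimedean potentials $\varphi$ of finite energy. The slope along such a ray is the non-Archimedean Mabuchi energy of $\varphi$ \cite{Li,BJ}.

\item\label{F6} The envelope of a smooth obstacle has bounded Laplacian. Its Monge--Amp\`ere measure is that of the obstacle, restricted to the contact set \cite{Ber}.

\item\label{F7} Let $\psi$ range over a bounded subset of $\cE_R$. Then $\int e^{p|\psi-\rho_R|}\nu\le C_p$ for every $p$. Moreover, for $u\in\cE_R$ and $f=u-\rho_R$, we have $\int(\sup f-f)\,\omega_\psi^n\le C(1+d_1(u,\rho_R))^{1/2}$ \cite{BBEGZ,BBGZ}.
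\end{enumerate}

Unless we say otherwise, constants $c,C>0$ are independent of $R$ and of the potentials.

\section{Weighted stability}\label{s-stab}

\subsection{Truncation}

For a finite $k\le R\le\infty$ and $u\in\cH_R$, let $\Pi_ku$ be the largest $\omega_*$-psh function below $u$ which is at most $k\rho+O(1)$. Envelopes of this kind were studied by Ross--Witt Nystr\"om \cite{RWN}. The operator $\Pi_k$ is monotone and commutes with $u\mapsto u^a$ and with $\wedge$. For $k<R$ the obstacle $u-k\rho$ tends to $+\infty$ at $D$. It can be altered near $D$ without changing the envelope, so \ref{F6} applies.

\begin{lemma}\label{l-trunc}
\begin{enumerate}
\item We have $\Pi_ku=u$ on $\{\ell_u\le k-b+5\}$. The contact set lies in $\{\ell_u\le k+b\}$, and $\Pi_ku$ depends only on the restriction of $u$ to this set.
\item If $\supp g\subset\{\ell\le k-b\}$, then $\Pi_k$ preserves $E_g$, $E^\alpha_g$ and $\MA_g$.
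\item For finite $R$ and $g\ge0$ we have $d_g(\Pi_ku,\Pi_ku')\le d_g(u,u')$, with equality for $g$ as in \textup{(2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=k-b+5$. The function $\inf_{s\ge0}(u^{-s\ell}+rs)$ is $\omega_*$-psh by Kiselman's minimum principle \cite{Kis}. It is at most $u$, and by convexity it equals $u$ where $\ell_u\le r$. Taking $s=\rho$ shows that it is at most $k\rho+C(u)$. This proves the first claim. Every competitor has slope at most $k+b-5$ along the orbits of $e^{s\eta}$, which gives the rest of (1).

Along the segment from $u$ to $\Pi_ku$, the moment map lies in $\supp g$ only where the two potentials agree. This gives (2).

For (3), suppose first that $u\ge u'$, and let $u_t=u'+t(u-u')$. By concavity and \ref{F6},
\[
E_g(\Pi_ku_{t+h})-E_g(\Pi_ku_t)\le\int(\Pi_ku_{t+h}-\Pi_ku_t)\MA_g(\Pi_ku_t)\le h\int(u-u')\MA_g(u_t).
\]
Summing and letting $h\to0$ gives $E_g(\Pi_ku)-E_g(\Pi_ku')\le E_g(u)-E_g(u')$. This extends to non-smooth potentials by decreasing approximation. Now apply it to $u\ge u\wedge u'$ and to $u'\ge u\wedge u'$.
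\end{proof}

For $u\in\cE_R$, let $\delta_u$ be the positive measure on $P$ given by $\delta_u(g)=d_g(u,\rho_R)$. By Lemma \ref{l-trunc}, $\delta_u$ and $\delta_{\Pi_ku}$ agree on $\{\ell<k-b\}$. This defines $\delta_u$ for $u\in\cH_\infty$ as well. With $\lambda=\ell^{n+4}dx$ on $P$, put
\[
d(u)=\delta_u(v),\qquad d_\T(u)=\inf_ad(u^a),\qquad \bar\delta_u=\delta_u+(1+d(u))\lambda .
\]
Since $0\le\Pi_k\rho_R-\rho_k\le k^2$, Lemma \ref{l-trunc}(3) gives
\begin{equation}\label{deltaPi}
\delta_{\Pi_ku}\le\delta_u+C\lambda .
\end{equation}

\begin{lemma}\label{l-sup}
Let $u\in\cH_R$ with $d(u)<\infty$, and put $A=C(1+d(u))$ with $C$ large. Then
\[
\Pi_ku\le k\rho+Ak\quad\text{for all }k\le R,\qquad u^{-A\ell}\le0\ \text{ on }\{\rho\le1\},\qquad \|\Pi_1u\|_{L^1(\nu)}\le A .
\]
\end{lemma}

\begin{proof}
Let $I_k$ be the $\nu$-average of $\Pi_ku-k\rho$. By \eqref{deltaPi}, the $d_1$-distance from $\Pi_ku$ to $\rho_k$ is at most $C(1+d(u))$ for $k=1,2$. This bounds the $L^1$ norms, and hence $I_1$ and $I_2$. The function $k\mapsto\Pi_ku$ is concave, so $I_k\le C(1+d(u))k$. As $\Pi_ku-k\rho$ is $Ck\omega_*$-psh, its supremum is at most $I_k+Ck$. This proves the first and third claims.

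For the second, let $\rho(z)\le1$, $r=\ell_u(e^{-A\eta}z)\ge1$ and $k=\min(R,\lceil r+b\rceil)$. At $e^{-A\eta}z$ the potential $\Pi_ku$ touches $u$. Convexity along the orbit gives
\[
u^{-A\ell}(z)\le\Pi_ku(z)-Ar\le C'(1+d(u))r-Ar\le0 .\qedhere
\]
\end{proof}

\subsection{Energy estimates}

Fix a smooth increasing function $\kappa$ with $\kappa(t)=1$ for $t\ge-2b$ and $\kappa(t)=e^t$ for $t\ll0$. Put $\kappa_R=\kappa(\ell-R)$.

\begin{lemma}\label{l-energy}
Let $u\in\cH_R$ with $d(u)<\infty$.
\begin{enumerate}
\item $|E_g(u)|\le\delta_u(|g|)$. If $g\ge0$, then $-E_g(u)\ge\delta_u(g)-C(1+d(u))\lambda(g)$.
\item Suppose that $g$ has compact support in $\{\ell\le R-2b\}$ and that $|g|+|\nabla g|\le G$, where $G(x)\le CG(y)$ for $|x-y|\le1$. Then $|E^\chi_g(u)|\le C\bar\delta_u(G)$.
\item If $R<\infty$, then $|E^\chi_{v\kappa_R}(u)|\le K R\,\bar\delta_u(v\kappa_R)$, with $K$ independent of $R$ and $u$.
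\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_k=C(1+d(u))k^2$, so that $\Pi_ku\le\rho_k+A_k$ by Lemma \ref{l-sup}.

(1) The first inequality follows from \ref{F2}. For the second, we may assume that $g$ is supported in a slab $r\le\ell\le r+2$. Replace $u$ by $\Pi_ku$ with $k=\min(R,\lceil r+b+2\rceil)$. Then $u\wedge\rho_k\ge u-A_k$, so $\delta_u(g)\le-E_g(u)+2A_k\DHm_k(g)$.

(2) By a partition of unity, we may assume that $g$ is supported in the unit ball about some $x_0\in P$, and that $|g|+|\nabla g|\le1$. Let $g_1,g_2\ge0$ be standard bump functions supported in the concentric balls of radii $2$ and $3$, with $g_1=1$ on the unit ball and $g_2=1$ on $\supp g_1$. Choose $k\le R$ with $k-b-3\ge\ell(x_0)\ge k-C$. Replace $u$ by $\Pi_ku-A_k$, and then by a smooth uniform approximation. Adding a constant $A_k$ changes the energies by at most $CA_kk^n$, as one sees by evaluating at $\rho_k$. It is therefore enough to show that, for $u\in\cH_k$ with $u\le\rho_k$,
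\[
|E^\chi_g(u)|\le C(Q+k^{n+2}),\qquad Q=-E_{g_2}(u)\ge0 .
\]
Along the segment from $\rho_k$ to $u$ we have $\dot u\le0$. Since $|\chi|\le C\omega_*$, this gives $|E_g^\chi(u)|\le -CE^{\omega_*}_{g_1}(u)+CQ$. So we need a lower bound for $E^{\omega_*}_{g_1}(u)$.

For an invariant function $f$, integration by parts shows that the variation of $\int f\MA_{g_1}(u)$ in $u$ is
\begin{equation}\label{var}
\int\dot u\,(g_1\Delta f+\nabla g_1\cdot Zf)\,\omega_u^n .
\end{equation}
Apply this with $f=u$, using $\Delta u=n-\tr\omega_*$ and $Zu=\mu_u-\mu_*$. We get
\begin{equation}\label{scaling}
E^{\omega_*}_{g_1}(u)=(n+1)E_{g_1}(u)+E_{x\cdot\nabla g_1}(u)-\int u\MA_{g_1}(u)+\int\rho_k\MA_{g_1}(\rho_k).
\end{equation}
The second and third terms on the right may have size $kQ$. We show that they cancel in the direction we need.

Let $B=2+\sup|\mu_*|$ and define
\[
\sigma(z)=\inf_{\xi\in\ft}\big(k\rho(e^\xi z)-\langle x_0,\xi\rangle+B|\xi|\big).
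\]
By Kiselman's principle $\sigma$ is psh. By construction $\sigma\le k\rho$ and $|Z\sigma-x_0|\le B$. Where $|\mu_u-x_0|\le2$, convexity along orbits gives, for every $\xi$,
\[
u(z)\le u(e^\xi z)+|\xi|\sup|\mu_*|-\langle\mu_u(z),\xi\rangle\le k\rho(e^\xi z)-\langle x_0,\xi\rangle+B|\xi| .
\]
So $u\le\sigma$ there, and in particular $\sigma\not\equiv-\infty$. Now integrate \eqref{var} with $f=\sigma$ along the segment from $\rho_k$ to $u$. The term containing $\Delta\sigma$ is nonpositive, and $|Z\sigma-\mu|\le B+2$ on the support of the other term. Hence
\[
\int u\MA_{g_1}(u)\le\int\sigma\MA_{g_1}(u)\le\int\sigma\MA_{g_1}(\rho_k)+E_{x\cdot\nabla g_1}(u)+CQ .
\]
On the support of $\MA_{g_1}(\rho_k)$ we have $\sigma\le k\rho\le k^2$. Thus \eqref{scaling} gives $E^{\omega_*}_{g_1}(u)\ge-C(Q+k^{n+2})$, as required.

(3) Let $g=v\kappa_R$, so that $|\nabla g|\le Cg$. As before we may subtract $A_R$ and assume $f=u-\rho_R\le0$. Let $\omega_t$ and $\mu_t$ belong to the potential $\rho_R+tf$. Then $\omega_t\ge(1-t)\omega_*$ and
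\[
|E^\chi_g(u)|\le C\int_0^1\!\!\int(-f)\,g(\mu_t)\,(1+\tr_{\omega_t}\omega_*)\,\omega_t^n\,dt .
\]
For $t\le1-1/R$ the trace is at most $nR$. For larger $t$, put $t'=t-1/R$. Then $\omega_t\le2\omega_{t'}$, $\omega_*\le R\omega_{t'}$ and $|\mu_t-\mu_{t'}|\le C$. So the integrand is at most $CR(-f)g(\mu_{t'})\omega_{t'}^n$. Altogether $|E_g^\chi(u)|\le-CRE_g(u)$, and (1) finishes the proof.
\end{proof}

By uniform approximation, Lemma \ref{l-energy} also holds for the envelopes $\Pi_ku\in\cE_k$.

\subsection{The weighted Mabuchi energy and K-stability}

For a function $\theta$ on $P$, set
\[
\M(u;\theta)=\int\theta(\mu_u)Fe^F\nu-E^\chi_{v\theta}(u)+E_{vw\theta}(u).
\]
By \eqref{Sv}, $\M(u;1)$ has variation $-\int\dot u\,(S_v-w)\MA_v(u)$. In general, $\M(\cdot\,;\theta)$ is the Mabuchi energy of the weights $v\theta$ and $w$, up to a constant.

Fix a cutoff $\theta_r=\theta(\ell-r)$, equal to $1$ for $\ell\le r$ and to $0$ for $\ell\ge r+1$. The size of a potential is recorded by the measure
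\[
\Gamma_u=(\mu_u)_*\big(|F|e^F\nu\big)+\ell v\,\bar\delta_u
\]
on $P$. We denote its total mass by $|\Gamma_u|$. Note that $1+d(u)\le C|\Gamma_u|$.

\begin{definition}\label{d-finite}
A potential $u\in\cH_\infty$ has \emph{finite energy} if $|\Gamma_u|<\infty$. Its \emph{Mabuchi energy} is $\M(u)=\lim_{r\to\infty}\M(u;\theta_r)$. We write $\fm\ge-\infty$ for the infimum of $\M$.
\end{definition}

The limit exists by Lemma \ref{l-energy}. Compactly supported variations show that any minimizer solves \eqref{csck}. The energy is finite if $|F|$ grows polynomially in $\ell_u$ and $u\ge k\rho-Ck^C$ for all $k$. This includes $\rho_\infty$ and potentials of conical growth, for which $u\ge ce^{c\rho}-C$.

On the compact side, with $K$ as in Lemma \ref{l-energy}(3), put
\[
\M^0_R(u)=\M(u;1)-KR\,E_{v\kappa_R}(u).
\]
This is the Mabuchi energy of $(\bX,L_R)$ for the weights $(v,\,w-KR\kappa_R)$.

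\begin{prop}\label{p-tail}
Let $u\in\cH_R$ with $|\Gamma_u|<\infty$. In \textup{(a)} and \textup{(b)} let $R$ be finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\M^0_R(u)\ge c|\Gamma_u|-C(1+d(u))$.
\item $\M^0_R(u)\ge\M(u;\theta_r)-C|\Gamma_u|/r$ for $1\le r\le R-2b-1$.
\item $\M^0_k(\Pi_ku)\le\M(u;\theta_{k-2b-1})+C\int e^{-|\ell-k|/2}\,d\Gamma_u$ for large $k\le R$.
\end{enumerate}
\end{prop}

\begin{proof}
The difference $\M^0_R(u)-\M(u;\theta_r)$ equals
\begin{equation}\label{split}
\int(1-\theta_r)Fe^F\nu-E^\chi_{v(1-\theta_r-\kappa_R)}+E_{vw(1-\theta_r)}-\big(E^\chi_{v\kappa_R}+KRE_{v\kappa_R}\big).
\end{equation}
We estimate the four terms in turn.

Since $F_-e^F\le\ell_ue^F+Ce^{-\ell_u/2}$, the first term is at least $\int(1-\theta_r)|F|e^F\nu-Ce^{-cr}$. Lemma \ref{l-energy}(2), with $G=C\ell v/r$, bounds the second by $C|\Gamma_u|/r$. By Lemma \ref{l-energy}(1) and $w\le C-c\ell$, the third is at least $c\,\delta_u(\ell v(1-\theta_r))-C|\Gamma_u|/r$. By parts (1) and (3) of that lemma, the fourth is at least $-Ce^{-cR}(1+d(u))$. This proves (b). The same argument with $\theta_r$ replaced by $0$, and $G=Cv$, proves (a).

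For (c), use \eqref{split} for $\Pi_ku$, with $R=k$ and $r=k-2b-1$. By Lemma \ref{l-trunc}, $\M(\Pi_ku;\theta_r)=\M(u;\theta_r)$. By \ref{F6}, the first term of \eqref{split} is at most $\Gamma_u(r\le\ell\le k+b)$. By Lemma \ref{l-energy} and \eqref{deltaPi}, the other terms are bounded by $Ck\,\bar\delta_u(ve^{-|\ell-k|})$. Finally $ke^{-|\ell-k|/2}\le C\ell$.
\end{proof}

The \emph{Futaki invariant} is $\F(a)=\M(\rho_\infty^a)-\M(\rho_\infty)$. By the exponential decay of $v$, it is the limit of the Futaki invariants $\M^0_R(\rho_R^a)-\M^0_R(\rho_R)$. Hence it is linear in $a$, and it vanishes if $\fm>-\infty$.

Suppose that $\F=0$. Then there are affine functions $a_R\to0$ for which
\[
\M_R=\M_R^0+E_{va_R}
\]
is invariant under $u\mapsto u^a$. This is the Mabuchi energy for the weights $v$ and
\[
w_R=w-KR\kappa_R+a_R .
\]
We have $|w_R|\le C\ell$, and $w_R\to w$ in $C^\infty_\loc$. Since $|\M_R-\M_R^0|\le o(1)|\Gamma_u|$, Proposition \ref{p-tail}(a) also holds for $\M_R$ when $R$ is large. By (c), every $u\in\cH_\infty$ of finite energy satisfies
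\begin{equation}\label{recover}
\limsup_{R\to\infty}\M_R(\Pi_Ru)\le\M(u).
\end{equation}

Let $\varphi$ be a $\T$-invariant non-Archimedean potential of finite energy on $(\bX,L_R)$, that is, an element of the completion of the space of equivariant test configurations \cite{BJ}. Let $\M_R^{\rm na}(\varphi)$ be its non-Archimedean Mabuchi energy. Let $\|\varphi\|$ be its $v$-weighted $L^1$ distance to the product configurations. In terms of the ray $\psi_t$ of $\varphi$ starting at $\rho_R$, this is $\|\varphi\|=d_\T(\psi_t)/t$. The quotient is independent of $t$, because each $\psi_t^{ta}$ is again a geodesic ray.

\begin{definition}\label{d-stable}
We say that $(X,L)$ is \emph{uniformly $(v,w)$ K-stable} if $\F=0$ and there is $\gamma>0$ such that
\[
\M_R^{\rm na}(\varphi)\ge\gamma\|\varphi\|
\]
for all large $R$ and all $\varphi$.
\end{definition}

If $X$ is toric, $\varphi$ is a convex function $f$ on $P_R$. Up to normalization, the inequality reads
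\[
\int_{\partial P_R}fv\,d\sigma-\int_{P_R}fw_Rv\,dx\ \ge\ \gamma\inf_a\int_{P_R}|f-a|\,v\,dx ,
\]
whose left side is the weighted Futaki invariant used in \cite{Cif}.

\subsection{Uniform coercivity}

\begin{prop}\label{p-coercive}
The pair $(X,L)$ is uniformly $(v,w)$ K-stable if and only if $\F=0$ and there are $c,C>0$ such that
\begin{equation}\label{coercive}
\M_R\ge c\,d_\T-C\quad\text{on }\cE_R\text{, for all large }R .
\end{equation}
\end{prop}

\begin{proof}
By \ref{F5}, \eqref{coercive} implies stability. Conversely, assume stability. For each fixed large $k$ we first claim that
\begin{equation}\label{fixedk}
\M_k\ge\tfrac\gamma2\,d_\T-C_k .
\end{equation}
If not, there are $u_i$ with $d(u_i)=d_\T(u_i)\to\infty$ and $\M_k(u_i)\le\frac\gamma2d(u_i)$. On the unit speed geodesic from $\rho_k$ to $u_i$, the triangle inequality gives $d_\T=t$. By \ref{F3} these geodesics subconverge to a ray with $d_\T=t$ and slope at most $\gamma/2$. This contradicts \ref{F5} and stability.

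It remains to remove the dependence of $C_k$ on $k$. Fix a large $k_1$, and write $o(1)$ for quantities which tend to $0$ as $k_1\to\infty$. Let $R\ge2k_1$ and $u\in\cH_R$, with $d(u)=d_\T(u)=:d$. We may assume that $\M_R(u)\le1+d$. Then $|\Gamma_u|\le C(1+d)$ by Proposition \ref{p-tail}(a).

By averaging, some integer $k\in[k_1,2k_1]$ satisfies $\int e^{-|\ell-k|/2}d\Gamma_u\le C|\Gamma_u|/k_1$. Parts (b) and (c) of Proposition \ref{p-tail} then give
\[
\M_R(u)\ge\M_k(\Pi_ku)-o(1)(1+d).
\]
Let $a$ realize $d_\T(\Pi_ku)$. Since $d_g(u,u^a)=\DHm(|a|g)$, the coefficients of $a$ are $O(1+d)$. The measures $\delta_{u^a}$ and $\delta_{\Pi_ku^a}$ agree on $\{\ell<k-b\}$, so
\[
d\le d(u^a)\le d_\T(\Pi_ku)+\int_{\ell\ge k-b}v\,\big(d\delta_u+|a|\,d\DHm_R\big)\le d_\T(\Pi_ku)+o(1)(1+d).
\]
Together with \eqref{fixedk}, this gives $\M_R(u)\ge\frac\gamma4d-\max_{k_1\le k\le2k_1}C_k-1$ once $k_1$ is large.
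\end{proof}

\section{Existence}\label{s-exist}

\subsection{A priori estimates}

We allow a zeroth order term in the equation, which will be needed in Section \ref{s-unique}.

\begin{prop}\label{p-apriori}
Let $u_j\in\cH_{R_j}$, with $R_j\to\infty$ and $|\Gamma_{u_j}|\le\Lambda$. Suppose that
\begin{equation}\label{system}
\Delta_vF=\tr_v\chi-w_j(\mu)-h_je^{-F},
\end{equation}
where $|w_j|\le\Lambda\ell$, $0\le h_j\le\Lambda$, and $w_j,h_j$ are bounded in $C^\infty_\loc$. Then a subsequence converges in $C^\infty_\loc(X)$ to some $u\in\cH_\infty$ of finite energy, with $\M(u)\le\liminf\M^0_{R_j}(u_j)$. The local bounds on $u$ and $\omega_u^{-1}$ depend only on the stated bounds.
\end{prop}

\begin{proof}
We adapt the scheme of \cite{CC,DJL}. Drop the index $j$, and take $R$ large in terms of whichever constants are under discussion. Put
\[
\tau=\tr_{\omega_*}\omega_u,\qquad \tau'=\tr_{\omega_u}\omega_*,\qquad q=\tau'+\ell_u .
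\]
Fix $k$ and let $\tilde u=u-k\rho$, which tends to $+\infty$ at $D$. Convexity of $V$ gives $x\cdot\nabla V\ge c\ell-C$. Therefore
\begin{equation}\label{basic}
\Delta_v\tilde u\le-cq+C_k,\qquad -Cq-Ce^{-F}\le\Delta_vF\le Cq .
\end{equation}
The term $\ell_u$ in the first inequality is what makes the estimates uniform: it bounds the moment map at the extremum of each test function.

\emph{Step 1: properness.} Solve $(\omega_*+\ddb\phi_1)^n=c_1\sqrt{1+F^2}\,e^F\nu$ on $\bX$, with $\sup\phi_1=0$. The entropy bound gives $c_1\ge c$. Choose $\varepsilon>0$ such that $\int e^{-4\varepsilon\phi_1}\nu\le C$.

Since $Z\phi_1$ is bounded, we have $\Delta_v\phi_1\ge c(v\sqrt{1+F^2})^{1/n}-Cq$. Let $A$ be large. At a maximum point of $F+\varepsilon\phi_1-A\tilde u$, either $F\le0$, or \eqref{basic} gives
\[
q+c\big(v(\mu_u)\sqrt{1+F^2}\big)^{1/n}\le C .
\]
In the second case $\mu_u$ is bounded, and then so is $F$. Hence
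\begin{equation}\label{F1bound}
F\le-\varepsilon\phi_1+A(\tilde u-\inf\tilde u)+C .
\end{equation}

We now use B\l ocki's argument \cite{Blo}. Take a coordinate ball of fixed size in $\bX$ centered at a minimum point of $\tilde u$. Apply the Alexandrov maximum principle to $\tilde u+c|z|^2$, with $c$ small. On the lower contact set, $\tilde u\le\inf\tilde u+1$ and $|d\tilde u|\le C$, so $\mu_u$ is bounded there. The real Hessian determinant on this set is then at most $C(\omega_u^n/\nu)^2\le Ce^{2F}\le Ce^{-2\varepsilon\phi_1}$. Its integral is at least $c$, so $\nu\{\tilde u\le\inf\tilde u+1\}\ge c$. But $\tilde u\ge\Pi_1u-k\rho$, which is bounded in $L^1$ by Lemma \ref{l-sup}. We conclude that
\begin{equation}\label{proper}
u\ge k\rho-C_k\qquad\text{for every }k .
\end{equation}
On $\{\ell_u\le r\}$ we also have $u=\Pi_ku\le k\rho+Ck$, where $k=\lceil r+b\rceil$. Comparing with \eqref{proper} for $k+1$, we find that
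\begin{equation}\label{compact}
\rho+|u|\le C_r\quad\text{on }\{\ell_u\le r\}.
\end{equation}

From now on let $k=1$, and add a bounded constant so that $\tilde u\ge1$. We take $A$ and $A'$ below to be large multiples of $m$, so that $e^{-A\tilde u}$ and $e^{-A'\tilde u}$ are smooth on $\bX$.

\emph{Step 2: the volume form.} At a minimum point of $F+A\tilde u$, \eqref{basic} gives $q\le C$, and hence $F\ge-C$. So $F\ge-A\tilde u-C$ everywhere.

By this and \eqref{F1bound}, the density $f=1+\sqrt{1+F^2}\,e^{F-A'\tilde u}$ is at most $Ce^{-2\varepsilon\phi_1}$ when $A'>A$. It is thus bounded in $L^2$. By Ko\l odziej's estimate, the normalized solution of $(\omega_*+\ddb\phi_2)^n=c_2f\nu$ is bounded. At a maximum point of $F+\phi_2-A'\tilde u$ with $F>0$, we have $q+c(vfe^{-F})^{1/n}\le C$. By \eqref{compact}, $\tilde u$ is bounded at that point, and hence so is $F$. Enlarging $A$, we have shown that
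\begin{equation}\label{Fbound}
|F|\le A\tilde u .
\end{equation}

\emph{Step 3: an upper bound for $u$.} For small $c$, the integral $\int e^{c\ell_u}e^F\nu=\DHm_R(e^{c\ell}v)$ is bounded. By \eqref{Fbound}, it follows that $\int e^{cZ_\eta u-Au}\nu\le C$.

By Lemma \ref{l-sup}, $u\le C$ on a fixed sublevel set $\{\rho\le c_0\}$. For $y$ on its boundary put $f(s)=u(e^{s\eta}y)$ and $I(y)=\int_0^Se^{cf'-Af}ds$. Since $cf'-Af\le e^{cf'-Af}$, Gronwall's inequality gives $f\le C_S(1+I(y))$ on $[0,S]$. The integral of $I$ over $y$ is bounded by $C_S$. Thus $u$ is bounded in $L^1_\loc$, and by the mean value inequality it is locally bounded above.

So $u$ and $F$ are locally bounded. By convexity along orbits, so is $\mu_u$.

\emph{Step 4: integral bounds for $\tau$.} Let $\Delta_*$ be the Laplacian of $\omega_*$. The Aubin--Yau inequality gives
\[
\Delta\log\tau\ge\tau^{-1}\Delta_*\big(F+V(\mu_u)\big)-C\tau' .
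\]
The function $V$ is convex, and $\ddb\langle\mu_u,\xi\rangle=\mathcal L_{Z_\xi}\omega_u$. Hence $\Delta_*V(\mu_u)\ge\nabla V\cdot Z\tau-C\tau$, and so
\[
\Delta_v\log\tau\ge\tau^{-1}\Delta_*F-Cq .
\]
Fix $p\ge2$ and a large integer $\alpha>p$. Put
\[
U=\tau e^{-\alpha(F+A\tilde u)},\qquad G=(\alpha-1)F+\alpha A\tilde u .
\]
By \eqref{basic}, $\Delta_v\log U\ge\tau^{-1}\Delta_*F+q-C$. Since $\Delta_*\tilde u\le\tau$, we get
\[
\Delta_v\log U\ge\frac{\Delta_*G}{(\alpha-1)\tau}+q-C .
\]
Integrate this against $U^pe^F\nu=\tau U^{p-1}e^{-G}\nu$. There are no boundary terms, because $U$ vanishes to high order along $D$. The left side gives $-p\int U^p|\nabla\log U|^2e^F\nu$. On the right, completing the square and using $|\cdot|^2_{\omega_*}\le\tau|\cdot|^2_{\omega_u}$ gives
\[
\int U^{p-1}e^{-G}\Delta_*G\;\nu\ \ge\ -\frac{(p-1)^2}4\int U^p|\nabla\log U|^2e^F\nu .
\]
As $\alpha>p$, we obtain $\int(q-C)U^pe^F\nu\le0$.

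On $\{q\le C+1\}$, the function $U$ is bounded by \eqref{compact} and \eqref{Fbound}. Hence $\int U^pe^F\nu\le C$. It follows that $\tau$, and therefore $\tau'$, is bounded in $L^p_\loc$ for every $p$.

\emph{Step 5: local regularity.} We now work on a fixed compact set. Let $N=|\nabla F|^2$. We have $\Ric(\omega_u)+\ddb V(\mu_u)=\chi-\ddb F$. The $(2,0)$-part of the Hessian of $V(\mu_u)$ is nonnegative on $\nabla F$, since $V$ is convex and $F$ is invariant. So the weighted Bochner formula gives, as in \cite{CC},
\[
e^{-F/2}\Delta_v(e^{F/2}N)\ge|\nabla\bar\nabla F|^2+2\langle\nabla F,\nabla\Delta_vF\rangle-CqN .
\]
Let $S$ be the norm of the Hessian of the identity map from $(X,\omega_u)$ to $(X,\omega_*)$. The Chern--Lu formula, in which the drift of $\Delta_v$ cancels the terms $\nabla V\cdot\ddb\mu_u$ in the Ricci form, gives
\[
\Delta_v\tau'\ge S^2-\tau'|\nabla\bar\nabla F|-Cq^2 .
\]
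Differentiating \eqref{system}, and using $|\nabla\mu_u|^2\le C\tau\le Cq^{n-1}$, gives
\[
|\nabla\Delta_vF|\le C\big(q^{1/2}S+q^{n+1}+N^{1/2}\big).
\]
Therefore $W=e^{F/2}N+\tau'+1$ satisfies $\Delta_vW\ge-Cq^{n+1}W$.

Testing \eqref{system} against $F$ times a cutoff shows that $W$ is bounded in $L^1_\loc$. The operator $\Delta_v$ is in divergence form. By Step 4, its eigenvalues, their inverses and $q$ are bounded in every $L^p_\loc$. Moser iteration for such operators \cite{Tru} bounds $W$ locally.

Hence $\omega_u$ is locally uniformly equivalent to $\omega_*$, and $\log(\omega_u^n/\nu)$ is locally bounded in $C^\alpha$. The $C^{2,\alpha}$ estimate of \cite{Wang} and Schauder theory now give all higher derivatives.

The limit lies in $\cH_\infty$ by \eqref{proper}. By \eqref{compact} and Lemma \ref{l-trunc}, $\Pi_ku_j\to\Pi_ku$ uniformly, and $\M(u_j;\theta_r)\to\M(u;\theta_r)$. Thus $|\Gamma_u|\le\Lambda$, and the inequality for $\M(u)$ follows from Proposition \ref{p-tail}(b).
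\end{proof}

The same proof applies on a fixed compact manifold $(\bX,L_R)$, with $\rho=0$ and without Step 3. It gives global estimates, even if $\chi$ in \eqref{system} is replaced by a bounded family of closed invariant forms.

\subsection{Stability implies existence}\label{s-suff}

Suppose that $(X,L)$ is uniformly $(v,w)$ K-stable. By Proposition \ref{p-coercive} and \ref{F4}, $\M_R$ has a smooth minimizer $u_R$ for all large $R$. We choose it so that $d(u_R)=d_\T(u_R)$. Since $\M_R(u_R)\le\M_R(\rho_R)\le C$, \eqref{coercive} bounds $d(u_R)$. Proposition \ref{p-tail}(a) then bounds $|\Gamma_{u_R}|$.

By Proposition \ref{p-apriori}, every subsequence of $(u_R)$ subconverges to a solution $u\in\cH_\infty$ of \eqref{csck} with finite energy. If $u'$ is any AK potential of finite energy, \eqref{recover} gives
\[
\M(u)\le\limsup\M_R(u_R)\le\limsup\M_R(\Pi_Ru')\le\M(u').
\]
This proves (ii)$\Rightarrow$(i) in Theorem \ref{main}. The convergence statement will follow once we have uniqueness.

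\section{Uniqueness and the necessity of stability}\label{s-unique}

In the next three subsections we assume that $\fm>-\infty$, so that $\F=0$.

\subsection{Penalization}

Call a sequence $\psi_j\in\cE_{R_j}$ \emph{admissible} if $R_j\to\infty$ and both $d(\psi_j)$ and $\M_{R_j}(\psi_j)$ are bounded above. By \ref{F3} we may take the $\psi_j$ smooth, and by Hartogs' lemma this preserves local upper bounds. Then $|\Gamma_{\psi_j}|$ is bounded, by Proposition \ref{p-tail}(a).

\begin{lemma}\label{l-geod}
Let $u\in\cH_\infty$ have finite energy, let $\psi_j$ be admissible, and let $\psi_{j,t}$ be the geodesic from $\Pi_{R_j}u$ to $\psi_j$. For $0<t<1$, the sequence $\psi_{j,t}$ is admissible, locally uniformly bounded above, and precompact in $L^1_\loc$.
\end{lemma}

\begin{proof}
Admissibility follows from convexity and \eqref{recover}. Choose $A$ with $\psi_j^{-A\ell}\le0$ on $\{\rho\le1\}$, and let $A'$ be arbitrary. The path $\psi_{j,t}^{((1-t)A'-tA)\ell}$ is a geodesic, so it is convex in $t$. On $\{\rho\le1\}$ its endpoints are bounded above, independently of $j$. Hence $\psi_{j,t}$ is bounded above on $e^{((1-t)A'-tA)\eta}\{\rho\le1\}$. These sets exhaust $X$ as $A'\to\infty$. The lower bound in $L^1$ comes from Lemma \ref{l-sup}.
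\end{proof}

For a smooth potential $\psi'$ and $g=v\theta_r$, define
\[
B(u)=\int(u-\psi')\MA_g(\psi')-E_g(u)+E_g(\psi').
\]
This functional is convex along geodesics and is unchanged by adding constants to $u$. With $u_t=\psi'+t(u-\psi')$, integration by parts gives
\begin{equation}\label{B}
B(u)=\int_0^1(1-t)\int|\nabla(u-\psi')|^2_{\omega_{u_t}}\MA_g(u_t)\,dt .
\end{equation}
So $B\ge0$, and $B$ increases with $r$. The critical points of $\M_R+sB$ solve \eqref{system}, with $w_j=w_R-s\theta_r$ and $h_j=s\MA_g(\psi')/\nu$.

Fix a large $r_0$, and put $g_0=v\theta_{r_0}$ and $k_0=\lceil r_0+b+1\rceil$. When minimizing, we normalize potentials by $E_{g_0}=0$. We always take $r\ge r_0$.

\begin{lemma}\label{l-penal}
\begin{enumerate}
\item There are $s_0,c,C>0$, depending only on a bound for $d_1(\Pi_{k_0}\psi',\rho_{k_0})$, such that $\M_R(u)+s_0B(u)\ge c|\Gamma_u|-C$ for all large $R$ and all normalized $u\in\cH_R$.
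\item If $s>0$ and $\M_R+sB$ is coercive on normalized potentials, then it has a smooth minimizer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d(u)\le\delta_u(g_0)+|\Gamma_u|/r_0$. For $r_0$ large, Proposition \ref{p-tail}(a) therefore gives
\[
\M_R(u)\ge c|\Gamma_u|-C(1+\delta_u(g_0)).
\]
Let $f=\Pi_{k_0}u-\rho_{k_0}$. Since $E_{g_0}(u)=0$, we have $\delta_u(g_0)\le C(\sup f)_+$. Since $u\ge\Pi_{k_0}u$ and $B$ increases with $r$, we have $\int f\MA_{g_0}(\psi')\le B(u)+C$. The measure $\MA_{g_0}(\psi')$ has fixed mass and is at most $C\omega^n_{\Pi_{k_0}\psi'}$. So \ref{F7} gives
\[
\sup f\le C\big(B(u)+1+d(u)^{1/2}\big).
\]
Combining these inequalities proves (1).

(2) Let $J$ be the functional with $J(\rho_R)=0$ and variation $\int\dot u\,\Delta_v(\rho_R-u)\MA_v(u)$. It is nonnegative, coercive and geodesically convex \cite{AJL,DJL}. Consider $\M_R+s'B+s''J$. For $s'=0$ and $s''$ large, it has a critical point by \ref{F4}. First increase $s'$ to $s$, and then decrease $s''$ to $0$.

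Along this path the functionals are uniformly coercive. Their critical points are minimizers by convexity, so they have bounded distance and entropy. The compact version of Proposition \ref{p-apriori} gives closedness. For $s''>0$, the linearized equation is self-adjoint and elliptic. Its quadratic form is the second variation, which is at least $s''\int\omega_{\rho_R}(\nabla\dot u,J\nabla\dot u)\MA_v(u)$ up to a positive factor, where $J\nabla\dot u$ is the rotated gradient. So it is invertible modulo constants, which gives openness.
\end{proof}

\begin{lemma}\label{l-approx}
Let $\psi_j$ be admissible and converge to $\psi$ in $L^1_\loc$.
\begin{enumerate}
\item There are smooth potentials $\psi^i\in\cH_{k_i}$ converging to $\psi$ in $L^1_\loc$, with $d_1(\Pi_{k_0}\psi^i,\rho_{k_0})$ bounded, such that for each $r$ the functionals $B^i$ built from $\psi^i$ satisfy $\lim_i\limsup_jB^i(\psi_j)=0$.
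\item If $\psi\in\cH_\infty$ has finite energy, then $d_v(\psi_j,\Pi_{R_j}\psi)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=v\theta_r$ and $k=\lceil r+b+1\rceil$, and let $\psi'$ be a smooth potential. By concavity and Lemma \ref{l-trunc},
\[
E_g(\psi')-E_g(\psi_j)\le\int f_je^{F_j}\nu,\qquad f_j=(\Pi_k\psi'-\psi_j)_+ .
\]
We have $f_j\le C+|\Pi_k\psi_j-\rho_k|$, where $C$ depends on a local upper bound for $\psi'$. By \ref{F7}, all exponential moments of $f_j$ are bounded. Young's inequality gives
\[
f_je^{F_j}\le\varepsilon e^{F_j}+p^{-1}\big(|F_j|e^{F_j}+e^{pf_j}\mathbf 1_{f_j>\varepsilon}\big).
\]
Hence, for all $\varepsilon>0$ and $p\ge1$,
\begin{equation}\label{young}
\limsup_j\big(E_g(\psi')-E_g(\psi_j)\big)\le C(\varepsilon+p^{-1})+C_p\,\nu\{\psi'>\psi+\varepsilon/2\}^{1/2}.
\end{equation}

(1) Let $\phi_i=\max(\psi,\rho_\infty-i)$ and $\Omega_i=\{\rho\le Ci\}$. The slopes of $\phi_i$ along orbits are bounded on $\Omega_i$. So the proof of Lemma \ref{l-trunc} shows that $\Pi_{k_i}\phi_i=\phi_i$ on $\Omega_i$ for large $k_i$. Let $\psi^i\in\cH_{k_i}$ be a close smooth approximation of $\Pi_{k_i}\phi_i$ from above. Then $\psi^i\to\psi$, with local upper bounds. Moreover, $\Pi_{k_0}\psi^i$ lies above every limit of $\Pi_{k_0}\psi_j$, so it is bounded in $\cE_{k_0}$.

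On $\partial\Omega_i$ we have $\psi^i\ge\rho^2/2-i$, while $\psi^i\le C$ on $\{\rho\le1\}$. By convexity, $\ell_{\psi^i}>i+1$ outside $\Omega_i$. For $i\ge r$, the measure $\MA_g(\psi^i)$ is therefore supported where $\psi^i\ge\psi$. So the first term of $B^i(\psi_j)$ has a nonpositive limit as $j\to\infty$. The remaining terms are controlled by \eqref{young}.

(2) By Hartogs' lemma, $\psi_j\le\psi+o(1)$ on compact sets. Also $\Pi_k\psi_j\le k\rho+C\le\psi$ outside a fixed compact set. Thus $\Pi_k\psi_j\le\Pi_k\psi+o(1)$. Together with \eqref{young} for $\psi'=\psi$, this gives $d_g(\psi_j,\Pi_{R_j}\psi)\to0$. The distance for the weight $v(1-\theta_r)$ is at most $C/r$, since the measures $\Gamma$ are bounded.
\end{proof}

\subsection{Regularity of weak minimizers}

\begin{prop}\label{p-nogap}
Every admissible sequence satisfies $\liminf\M_{R_j}(\psi_j)\ge\fm$.
\end{prop}

\begin{proof}
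By Lemma \ref{l-geod} with $u=\rho_\infty$ and $t$ close to $1$, and by convexity, we may assume that $\psi_j$ converges in $L^1_\loc$. Given $\varepsilon>0$, use Lemma \ref{l-approx} to choose $B$ with $B(\psi_j)\le\varepsilon$ for large $j$. By Lemma \ref{l-penal}, $\M_{R_j}+s_0B$ has a smooth minimizer $u_j$, where $s_0$ is independent of $\varepsilon$. The masses $|\Gamma_{u_j}|$ are bounded, and $\M_{R_j}(u_j)\le\M_{R_j}(\psi_j)+s_0\varepsilon$. Proposition \ref{p-apriori} produces $u\in\cH_\infty$ of finite energy with
\[
\fm\le\M(u)\le\liminf\M_{R_j}(\psi_j)+s_0\varepsilon .\qedhere
\]
\end{proof}

Call an admissible sequence \emph{minimizing} if $\M_{R_j}(\psi_j)\to\fm$.

\begin{prop}\label{p-reg}
Suppose that a minimizing sequence $\psi_j$ converges to $\psi$ in $L^1_\loc$. Then $\psi\in\cH_\infty$ is a minimizer of $\M$. Its local $C^\infty$ and ellipticity bounds depend only on bounds for $d(\psi_j)$ and on local upper bounds for $\psi$.
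\end{prop}

\begin{proof}
We may assume that the $\psi_j$ are normalized. For each integer $r\ge r_0$, use Lemma \ref{l-approx} to choose $\psi'=\psi^{i(r)}$, with $i(r)\to\infty$, such that $B(\psi_j)\le1/(4r)$ for large $j$. Choose $s\le1/r$ so small that $s\MA_g(\psi')/\nu$ has $C^r$ norm at most $1/r$. By Lemma \ref{l-penal}(1), there is $\Lambda$, independent of $r$, such that
\[
\M_R(u)\le\fm+1\ \text{ and }\ B(u)\le2\quad\Longrightarrow\quad d(u)\le\Lambda
\]
for normalized $u$.

Take $j$ large and put $\Phi=\M_{R_j}+sB$. By Proposition \ref{p-nogap}, $\M_{R_j}\ge\fm-s/r$ on $\{d\le\Lambda+1\}$. It follows that $\Phi\ge\fm+s$ on $\{d=\Lambda+1\}$. On the other hand $\Phi(\psi_j)\le\fm+s/(2r)$. By convexity, $\Phi$ is coercive and its minimum lies in $\{d\le\Lambda+1\}$. By Lemma \ref{l-penal}(2) it has a smooth minimizer $u_r$, and
\[
\M_{R_j}(u_r)\le\fm+1/r,\qquad B(u_r)\le2/r .
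\]
By Proposition \ref{p-apriori}, a subsequence of $u_r$ converges smoothly on compact sets to a minimizer $u\in\cH_\infty$.

Fix a compact set and a constant $A$. Where $\psi'\ge-A$ on this set, $\mu_{\psi'}$ is bounded by convexity along orbits. So the weight $g(\mu_{u_t})$ in \eqref{B} is bounded below there for large $r$. Since $\omega_{u_t}\ge t\,\omega_{u_r}$, the gradient of $u_r-\psi'$ tends to $0$ in $L^2$ on that region. Hence every truncation $\max(\psi-u,-A')$ is constant on each connected relatively compact open set. So $\psi-u$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{p-rigid}
Let $u$ be a minimizer of $\M$, and let $\psi_j$ be a minimizing sequence. Then
\[
\inf_ad_v\big(\Pi_{R_j}u^a,\psi_j\big)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
It is enough to prove this along a subsequence. Let $\psi_{j,t}$ be as in Lemma \ref{l-geod}. By convexity, \eqref{recover} and Proposition \ref{p-nogap}, these sequences are minimizing. They are convex in $t$, so we may assume that $\psi_{j,t}\to\psi_t$ in $L^1_\loc$ for all $t\in(0,1)$. The limit is $\omega_*$-psh in $(z,t)$, with $t$ regarded as the real part of a complex variable. By Proposition \ref{p-reg}, each $\psi_t$ is a smooth minimizer, with bounds which are locally uniform in $t$.

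We claim that $\psi_t$ is a smooth geodesic. It is convex in $t$, and hence locally Lipschitz in $t$. The difference of two solutions of \eqref{csck} satisfies a linear elliptic equation with locally bounded smooth coefficients. So $t\mapsto\psi_t$ is locally Lipschitz with values in $C^\infty_\loc$. By plurisubharmonicity, $\ddot\psi-|\nabla\dot\psi|^2$ is a nonnegative measure. By Lemma \ref{l-approx}(2), $E_g(\psi_t)$ is affine in $t$ for $g=v\theta_r$. Therefore
\[
\int\big(\ddot\psi-|\nabla\dot\psi|^2\big)\MA_g(\psi_t)=0 .
\]
So $\ddot\psi=|\nabla\dot\psi|^2$, and the claim follows by bootstrapping.

The second variation formula in \ref{F3} is a local computation, and gives
\[
\frac{d^2}{dt^2}\M(\psi_t;\theta_r)=\int|\nabla^{0,1}\nabla^{1,0}\dot\psi_t|^2\MA_{v\theta_r}(\psi_t).
\]
The right side increases with $r$, while $\M(\psi_t;\theta_r)\to\fm$ for each $t$. Taking second differences in $t$ shows that the right side vanishes. So $\dot\psi_t$ is the potential of a holomorphic Killing field commuting with $\T$. This field preserves the proper function $\ell_{\psi_t}$. Together with $\T$, it therefore generates a compact torus of biholomorphisms which lifts to $L$. By maximality, $\dot\psi_t$ is an affine function of the moment map. Hence all the $\psi_t$ lie in one orbit of $\psi\mapsto\psi^a$.

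By Lemma \ref{l-approx}(2), the distance between the orbits of $\psi_{j,t}$ and $\psi_{j,1-t}$ tends to $0$. These points lie within $Ct$ of $\Pi_{R_j}u$ and $\psi_j$ respectively. Now let $t\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $u$ be a minimizer and put $u_R=\Pi_Ru$. Then $d(u_R)$ is bounded, and $\M_R(u_R)\to\fm$. By Propositions \ref{p-nogap} and \ref{p-rigid}, there is $\gamma>0$ such that, for large $R$, we have $\M_R\ge\fm+2\gamma$ at every potential whose distance from the orbit of $u_R$ equals $1$.

Let $u'\in\cE_R$ be at distance $T\ge1$ from that orbit. By invariance we may assume that $d_v(u_R,u')=T$. The point at distance $1$ along the geodesic from $u_R$ to $u'$ is at distance $1$ from the orbit. Convexity gives $\M_R(u')\ge\fm+\gamma T-1$. For $T\le1$, Proposition \ref{p-nogap} bounds $\M_R$ from below. This proves \eqref{coercive}, and so (i)$\Rightarrow$(ii) by Proposition \ref{p-coercive}.

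If $u'$ is a second minimizer, apply Proposition \ref{p-rigid} to $\Pi_Ru'$. The minimizing affine functions are bounded, and subconverge to some $a$. By Lemma \ref{l-trunc}(3), $\Pi_ku^a=\Pi_ku'$ for all $k$. Hence $u^a=u'$. This proves uniqueness, and with it the convergence statement of Section \ref{s-suff}.
\end{proof}

\subsection{Metrics of controlled growth}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $u$ be the potential of $\omega$, and let $u'\in\cH_\infty$ have finite energy. Fix $r$. For large $R$, choose smooth $\hat u,\hat u'\in\cH_R$ which agree with $u$ and $u'$ on $\{\ell_u\le r+3b\}$ and $\{\ell_{u'}\le r+3b\}$ respectively. They are obtained by gluing to uniform approximations of $\Pi_Ru$ and $\Pi_Ru'$ with a regularized maximum.

Since $u$ solves \eqref{csck}, the variation of $\M(\cdot\,;\theta_r)$ at $\hat u$ is
\[
\int\dot u\,\big(2\theta_r'\,\Delta_vf+\theta_r''\,|\nabla f|^2\big)\MA_v(u).
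\]
By \eqref{lin}, the factor in parentheses is at most $C\ell$ in absolute value, and it is supported in $\{r\le\ell\le r+1\}$. The inequality for increments in \ref{F3} holds for the weight $v(\theta_r+\varepsilon)$, and so also for $v\theta_r$. Using \ref{F2} and Lemma \ref{l-trunc}, we obtain
\[
\M(u';\theta_r)\ge\M(u;\theta_r)-C\,(\Gamma_u+\Gamma_{u'})(r-1\le\ell\le r+2).
\]
Letting $r\to\infty$ gives $\M(u')\ge\M(u)$. The remaining assertions follow from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
Choose $a$ so that $w'+a-w$ is orthogonal to the affine functions with respect to $v\DHm$. Then $a=O(\varepsilon)$, the new weights satisfy \eqref{weights}, and their Futaki invariant vanishes. By Lemma \ref{l-energy}(1) and Proposition \ref{p-tail}(a), the new energies $\M_R'$ satisfy, for large $R$,
\[
\M_R'(u)\ge\M_R(u)-C\varepsilon|\Gamma_u|\ge(1-C\varepsilon)\M_R(u)-C\varepsilon(1+d(u)).
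\]
Apply this when $d(u)=d_\T(u)$. For small $\varepsilon$, \eqref{coercive} persists, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics}, Geom. Topol. 27 (2023).
\bibitem{Ber} R. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013).
\bibitem{BDL} R. Berman, T. Darvas and C. H. Lu, \emph{Regularity of weak minimizers of the K-energy and applications to properness and K-stability}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
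\bibitem{Blo} Z. B\l ocki, \emph{On the uniform estimate in the Calabi--Yau theorem, II}, Sci. China Math. 54 (2011).
\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.
\bibitem{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics, I and II}, J. Amer. Math. Soc. 34 (2021).
\bibitem{Cif} C. Cifarelli, \emph{Weighted K-stability for a class of non-compact toric fibrations}, arXiv preprint (2023).
\bibitem{CE} C. Cifarelli and C. Esparza, \emph{K-polystability of asymptotically conical K\"ahler--Ricci shrinkers}, arXiv:2512.03323.
\bibitem{Dar} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).
\bibitem{DJL} E. Di Nezza, S. Jubert and A. Lahdili, \emph{Weighted cscK metrics (I): a priori estimates}, and \emph{(II): the continuity method}, arXiv:2503.22183.
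\bibitem{EZ} C. Esparza and J. Zhang, \emph{A Matsushima theorem, uniqueness and K-polystability for K\"ahler--Ricci shrinkers}, arXiv:2610.03592.
\bibitem{HL} J. Han and Y. Liu, \emph{On the existence of weighted-cscK metrics}, arXiv preprint (2024).
\bibitem{Ino} E. Inoue, \emph{Constant $\mu$-scalar curvature K\"ahler metric: formulation and foundational results}, J. Geom. Anal. 32 (2022).
\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).
\bibitem{Lah1} A. Lahdili, \emph{K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. Lond. Math. Soc. 119 (2019).
\bibitem{Lah2} A. Lahdili, \emph{Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics}, arXiv:2007.01345.
\bibitem{Li} C. Li, \emph{Geodesic rays and stability in the cscK problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
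\bibitem{RWN} J. Ross and D. Witt Nystr\"om, \emph{Envelopes of positive metrics with prescribed singularities}, Ann. Fac. Sci. Toulouse Math. 26 (2017).
\bibitem{SZ} S. Sun and J. Zhang, \emph{K\"ahler--Ricci shrinkers and Fano fibrations}, arXiv preprint (2024).
\bibitem{Tru} N. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971).
\bibitem{WZ} F. Wang and X. Zhu, \emph{Singular K\"ahler--Ricci solitons and complete gradient shrinking K\"ahler--Ricci solitons on non-compact manifolds}, arXiv:2611.21051.
\bibitem{Wang} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012).
\end{thebibliography}

\end{document}
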